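\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The first commutator via the maximum principle]
{The first commutator of Calder\'on via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Calder\'on's theorem that the first commutator is
bounded on $L^p(\R)$ for $1<p<\infty$. All the exponents are obtained at once,
by applying the maximum principle to one explicit subharmonic function.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to derive Calder\'on's $L^p$ estimates for the
first commutator \cite{calderon} from elementary Fourier analysis and the
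maximum principle. For the history of this operator, and for many of the
earlier proofs, see Chapter I of Murai's book \cite{murai} and Verdera's survey
\cite{verdera}.

Let $A$ be a Lipschitz function on $\R$ and let $a:=A'\in L^\infty(\R)$. The
first commutator is the limit, as $\epsilon\to0$, of the truncated integrals
\begin{equation}\label{trunc}
C_{1,\epsilon}(f,a)(x):=\int_{\epsilon<|x-y|<1/\epsilon}
\frac{A(x)-A(y)}{(x-y)^2}\,f(y)\,dy .
\end{equation}
Throughout, $q$ is the exponent dual to $p$, all norms are taken on $\R$, and
the constants implicit in $\lesssim$ depend only on $p$.

\begin{theorem}[Calder\'on]\label{main}
Let $1<p<\infty$ and $a=A'\in L^\infty(\R)$. There is a unique bounded linear
operator $f\mapsto C_1(f,a)$ on $L^p(\R)$ such that
$C_{1,\epsilon}(f,a)\to C_1(f,a)$ as tempered distributions for every Schwartz
function $f$. It satisfies
\[
\|C_1(f,a)\|_p\lesssim\|a\|_\infty\|f\|_p .
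\]
\end{theorem}

We begin as Calder\'on did, by reducing the theorem to an $L^1$ bound for a
holomorphic function $K$ with $K'=F'G$, where $F$ and $G$ are holomorphic
functions controlled in $L^p$ and $L^q$. One would like to get this bound from
the formula $\Delta|K|=|F'|^2|G|^2/|K|$, but the denominator may be small. Our
observation is that the problem disappears if $|K|$ is enlarged to
\begin{equation}\label{U}
U:=\bigl(|K|^2+|F|^{2p}+|G|^{2q}\bigr)^{1/2}.
\end{equation}
For $p\le2$, which by symmetry is the only case needed, a few lines of calculus
give $\Delta U\le4\Delta(|F|^p+|G|^q)$. The maximum principle then yields
$\int|K|\le4\int(|F|^p+|G|^q)$, and this finishes the proof.

Let us compare this with earlier approaches. Calder\'on bounded the area
function of $K$ by the area function of $F$ times the nontangential maximal
function of $G$, and then had to prove that the area function controls the
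$H^1$ norm. Theorem \ref{main} is also a quick corollary of the $T(1)$ theorem
\cite{dj}, whose proof requires Carleson measures and almost orthogonality. The
elementary arguments of Coifman, Jones and Semmes \cite{cjs} give $L^2$ bounds
and leave the other exponents to Calder\'on--Zygmund theory. The symmetrization
method of Melnikov and Verdera \cite{mv}, \cite{verdera} gives an estimate on
characteristic functions of intervals, after which one needs $T(1)$ or the
$H^1$--$BMO$ theory. Lenzmann and Schikorra \cite{ls} integrate by parts in the
half-plane and then invoke square function, maximal function and Carleson
measure estimates. Muscalu \cite{muscalu} expands the symbol in Fourier series
on Whitney squares, and treats the resulting model operators by stopping times
and logarithmic bounds for shifted maximal and square functions.

The proof below uses none of these tools, and no interpolation. It relies on
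two textbook facts: a subharmonic function lies below its Poisson integral, and
the Hilbert transform (the case $A(x)=x$) is bounded on $L^p$. Each takes one
paragraph to prove, and we do so in the appendices.

The idea of proving a norm inequality by comparing Laplacians comes from
P.~Stein's proof \cite{pstein} of the theorem of M.~Riesz. It is an early form
of the Bellman function method \cite{nt}, which Kova\v{c} and \v{S}kreb
\cite{kovac} have applied, with a different and piecewise defined function, to
dyadic, martingale and heat flow paraproducts. These are real variable
relatives of $K$. Adding terms under a fractional power before differentiating
is also a familiar step in proofs of martingale moment inequalities
\cite[Section 3.3]{ks}. What we have not found in the literature is the
function \eqref{U} and the pointwise inequality that it satisfies.

As in \cite{calderon} and \cite{muscalu}, we first remove $a$ by duality. Let
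$f,g$ be Schwartz functions. In \eqref{trunc} put $y=x-t$ and
$A(x)-A(x-t)=t\int_0^1a(x-\alpha t)\,d\alpha$. Integrating against $g$ and
translating $x$ by $\alpha t$, we get
\[
\int_\R C_{1,\epsilon}(f,a)\,g\,dx=\int_\R a\,B_\epsilon\,dx,
\]
where
\[
B_\epsilon(x):=\int_0^1\int_{\epsilon<|t|<1/\epsilon}
f\bigl(x-(1-\alpha)t\bigr)\,g(x+\alpha t)\,\frac{dt}{t}\,d\alpha .
\]
The functions $B_\epsilon$ converge in $L^1$ to a limit $B(f,g)$. Indeed, on
$|t|<1$ the oddness of $1/t$ allows us to subtract $f(x)g(x)$ from the product,
and the difference has $L^1(dx)$ norm $O(|t|)$, uniformly in $\alpha$. On
$|t|>1$ the integral of the absolute value in $(x,t,\alpha)$ is at most
$\|f\|_1\|g\|_1$. We will prove that
\begin{equation}\label{goal}
\|B(f,g)\|_1\lesssim\|f\|_p\|g\|_q .
\end{equation}
Then $B$ extends by density to $L^p\times L^q$, and the identity
\begin{equation}\label{dual}
\int_\R C_1(f,a)\,g\,dx=\int_\R a\,B(f,g)\,dx,\qquad f\in L^p,\ g\in L^q,
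\end{equation}
defines an operator with all the properties in Theorem
\ref{main}.\footnote{This is exactly the extension considered in
\cite{muscalu}, where $B$ is denoted by $C_1^{*2}$. If $a$ and $f$ are both
Schwartz functions, the same splitting at $|t|=1$ shows that \eqref{trunc}
converges pointwise and boundedly, so $C_1(f,a)$ is the usual principal value.
The other operators studied in the last section of \cite{muscalu} are not
treated here.} Uniqueness follows from the density of the Schwartz functions.

\section{Reduction to a holomorphic model}

Write $\HH$ for the open upper half-plane. The following is a form of
Calder\'on's inequality for holomorphic functions \cite{calderon}, with an
absolute constant.

\begin{theorem}\label{model}
Let $1<p\le2$. Let $F,G,K$ be bounded and continuous on $\overline\HH$ and
holomorphic in $\HH$, with $K'=F'G$. Assume that, as $y\to\infty$,
\begin{equation}\label{decay}
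F(iy)=O(y^{-1}),\qquad G(iy)=O(y^{-1}),\qquad K(iy)=O(y^{-2}).
\end{equation}
Then
\[
\int_\R|K|\,dx\le4\int_\R\bigl(|F|^p+|G|^q\bigr)\,dx .
\]
\end{theorem}

We prove it in the next section, and deduce \eqref{goal} from it now. The
integrals $\int_{\epsilon<|t|<1/\epsilon}e^{2\pi it\lambda}\,dt/t$ are bounded
uniformly in $\epsilon$ and $\lambda\in\R$, and tend to $i\pi\sgn\lambda$. So
Fourier inversion and dominated convergence give
\begin{equation}\label{fourier}
B(f,g)(x)=i\pi\int_{\R^2}m(\xi,\eta)\,\widehat f(\xi)\,\widehat g(\eta)\,
e^{2\pi ix(\xi+\eta)}\,d\xi\,d\eta,
\end{equation}
where, for almost every $(\xi,\eta)$,
\[
m(\xi,\eta)=\int_0^1\sgn\bigl(\alpha\eta-(1-\alpha)\xi\bigr)\,d\alpha
=\frac{|\eta|-|\xi|}{\xi+\eta}.
\]
In particular $B(f,g)=-B(g,f)$, so in \eqref{goal} we may assume that $p\le2$.
By bilinearity we may also assume that $f$ and $g$ are real and that
$\|f\|_p=\|g\|_q=1$.

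For $z\in\overline\HH$ define
\begin{gather*}
F(z):=\int_0^\infty\widehat f(\xi)e^{2\pi iz\xi}\,d\xi,\qquad
G(z):=\int_0^\infty\widehat g(\eta)e^{2\pi iz\eta}\,d\eta,\\
K(z):=\int_0^\infty\!\!\int_0^\infty\frac{\xi}{\xi+\eta}\,
\widehat f(\xi)\,\widehat g(\eta)\,e^{2\pi iz(\xi+\eta)}\,d\xi\,d\eta .
\end{gather*}
Since $\widehat f$ and $\widehat g$ are integrable, these functions are bounded
and continuous on $\overline\HH$ and holomorphic in $\HH$. Since $\widehat f$
and $\widehat g$ are bounded, \eqref{decay} holds. Differentiation under the
integral gives $K'=F'G$. Thus Theorem \ref{model} applies.

On the half-plane $\eta>0$, the symbol $m$ equals $1$ if $\xi<0$ and
$1-2\xi/(\xi+\eta)$ if $\xi>0$. This half-plane therefore contributes $fG-2K$
to the integral in \eqref{fourier}. As $m(-\xi,-\eta)=-m(\xi,\eta)$ and $f,g$
are real, the half-plane $\eta<0$ contributes $-\overline{(fG-2K)}$. Hence
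\[
B(f,g)=2\pi\im(2K-fG)\quad\text{on }\R .
\]
By the theorem of M.~Riesz (Theorem \ref{riesz}), $\|F\|_p\lesssim1$ and
$\|G\|_q\lesssim1$. Then $\|fG\|_1\lesssim1$ by H\"older's inequality, and
$\|K\|_1\lesssim1$ by Theorem \ref{model}. This proves \eqref{goal}.

\section{Proof of Theorem \ref{model}}

If $F$ or $G$ vanishes identically, then $K$ is constant, and so $K=0$ by
\eqref{decay}. Otherwise the set $Z$ of zeros of $FG$ in $\HH$ has no
accumulation point in $\HH$. On $\HH\setminus Z$ the function $U$ in \eqref{U}
is smooth and positive.

\begin{lemma}\label{key}
On $\HH\setminus Z$ we have $\Delta U\le4\Delta\bigl(|F|^p+|G|^q\bigr)$.
\end{lemma}

\begin{proof}
For a holomorphic function $h$ one has $\Delta|h|^2=4|h'|^2$. Where $h\ne0$,
we may apply this to a local branch of $h^{s/2}$, which gives
\begin{equation}\label{lap}
\Delta|h|^s=s^2|h|^{s-2}|h'|^2\ge0,
\qquad\text{and so}\qquad
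\Delta|h|^{2s}=4|h|^s\Delta|h|^s .
\end{equation}
Since $\Delta(U^2)=2U\Delta U+2|\nabla U|^2$ and $K'=F'G$, we obtain
\begin{align*}
\tfrac12U\Delta U\le\tfrac14\Delta(U^2)
&=|F'|^2|G|^2+|F|^p\Delta|F|^p+|G|^q\Delta|G|^q\\
&=\bigl(p^{-2}|F|^{2-p}|G|^2+|F|^p\bigr)\Delta|F|^p+|G|^q\Delta|G|^q .
\end{align*}
Now $|F|^p\le U$ and $|G|^q\le U$. Because $2-p\ge0$, it follows that also
\[
|F|^{2-p}|G|^2\le U^{\frac{2-p}{p}+\frac2q}=U .
\]
Thus $\frac12U\Delta U\le2U\Delta|F|^p+U\Delta|G|^q$, and it remains to divide
by $U/2$.
\end{proof}

By the lemma, the function
\[
\Phi:=4\bigl(|F|^p+|G|^q\bigr)-U,
\]
which is bounded and continuous on $\overline\HH$, satisfies $\Delta\Phi\ge0$
on $\HH\setminus Z$. It therefore lies below its Poisson integral (Lemma
\ref{max}). At the point $iy$ this says that
\begin{equation}\label{poisson}
\pi y\,\Phi(iy)\le\int_\R\frac{y^2}{x^2+y^2}\,\Phi(x)\,dx .
\end{equation}
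Using $\Phi\ge-U$ on the left and $U\ge|K|$ on the right, we find
\[
\int_\R\frac{y^2}{x^2+y^2}\,|K(x)|\,dx
\le4\int_\R\bigl(|F|^p+|G|^q\bigr)\,dx+\pi y\,U(iy).
\]
Let $y\to\infty$. The left side increases to $\int_\R|K|\,dx$. The last term
tends to zero, since $U(iy)=O(y^{-p})$ by \eqref{decay} and $p>1$. This proves
Theorem \ref{model}, and with it Theorem \ref{main}. \qed

\section{Appendix 1: The maximum principle in the half-plane}

The two appendices contain nothing new, and are included to make the note
self-contained. The first justifies \eqref{poisson}.

\begin{lemma}\label{max}
Let $Z\subset\HH$ have no accumulation point in $\HH$. Let $\Phi$ be real,
bounded and continuous on $\overline\HH$, and of class $C^2$ with
$\Delta\Phi\ge0$ on $\HH\setminus Z$. Then $\Phi\le P[\Phi]$ in $\HH$, where
$P[\Phi]$ is the Poisson integral of $\Phi|_\R$.
\end{lemma}

\begin{proof}
Fix $\delta>0$ and put $\Psi:=\Phi-P[\Phi]-\delta\log|z+2i|$. This function is
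continuous on $\overline\HH$, negative on $\R$, and tends to $-\infty$ at
infinity. So the open set $\Omega:=\{\Psi>0\}$ has compact closure in $\HH$,
and contains only finitely many points $z_j$ of $Z$. For $\epsilon>0$ the
function
\[
\Psi(z)+\epsilon\sum_j\log\left|\frac{z-z_j}{z-\overline{z_j}}\right|
\]
has nonnegative Laplacian on $\Omega\setminus Z$, is at most $0$ on
$\partial\Omega$, and tends to $-\infty$ at each $z_j$. By the classical
maximum principle it is at most $0$ on $\Omega\setminus Z$. Letting
$\epsilon\to0$ gives $\Psi\le0$ there, so $\Omega$ is empty. Now let
$\delta\to0$.
\end{proof}

\section{Appendix 2: The theorem of M.~Riesz}

Let $\Pi$ be the orthogonal projection on $L^2(\R)$ given by
$\widehat{\Pi f}=1_{(0,\infty)}\widehat f$. In Section 2 we had $F=\Pi f$ and
$G=\Pi g$ on $\R$. The argument below is P.~Stein's \cite{pstein}.

\begin{theorem}[\cite{riesz}]\label{riesz}
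If $1<p<\infty$, then $\|\Pi f\|_p\lesssim\|f\|_p$ for all $f\in L^p\cap L^2$.
\end{theorem}

\begin{proof}
As $\Pi$ is self-adjoint, we may assume by duality that $p\le2$. By linearity
we may assume that $f\ge0$. By approximation in $L^p\cap L^2$ and Fatou's
lemma, we may also assume that $f$ is a Schwartz function, not identically
zero. Define $F$ as in Section 2. Then $u:=\re F$ is the Poisson integral of
$f/2$, so $0<u\le|F|$ in $\HH$. Since $u$ is harmonic and $|\nabla u|=|F'|$,
formula \eqref{lap} gives
\[
q\,\Delta u^p=p^2u^{p-2}|F'|^2\ge p^2|F|^{p-2}|F'|^2=\Delta|F|^p .
\]
Hence \eqref{poisson} holds for $\Phi:=qu^p-|F|^p$. Again
$\Phi(iy)=O(y^{-p})$, and letting $y\to\infty$ we get
$\int_\R|F|^p\,dx\le q\int_\R(f/2)^p\,dx$.
\end{proof}

\end{document}
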